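\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\BUC}{\mathrm{BUC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of well-posedness for a\\
Newtonian vortex equation with sublinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radial solutions of $u_t=\nabla\cdot(u^\alpha\nabla(-\Delta)^{-1}u)$, with
$0<\alpha<1$, are described by a mass function that solves
$m_t+m\,m_\rho^\alpha=0$. Carrillo, G\'omez-Castro and V\'azquez proved that
this equation is well posed in the viscosity sense, using a parabolic
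regularisation and doubling of variables. We give a short proof that needs only
calculus and the definition of viscosity solution. The solution is written down
as an upper envelope of self-similar solutions. Uniqueness follows by comparison
with these solutions and with their backward-in-time counterparts.

The argument applies to every continuous mass function, with no condition at
infinity. It also yields the convergence in relative error to the self-similar
solution, with the optimal rate $1/t$ for bounded, non-increasing, compactly
supported densities.
\end{abstract}

\section{Introduction}

This note concerns non-negative radial solutions of
\begin{equation}\tag{P}\label{eq:P}
  u_t=\nabla\cdot(u^\alpha\nabla v),\qquad -\Delta v=u
  \qquad\text{in }(0,+\infty)\times\mathbb R^d .
\end{equation}
The case $\alpha=1$ is a mean-field model for vortices in superconductors, see
Lin and Zhang \cite{LZ} and Serfaty and V\'azquez \cite{SV}. We always take
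$0<\alpha<1$. This range was studied by Carrillo, G\'omez-Castro and V\'azquez
\cite{CGV}, who found the self-similar solution of mass $M$,
\begin{equation}\label{eq:U}
  U_M(t,\rho)=\left(\alpha t+\Big(\frac{\rho}{\alpha Mt}\Big)^{\beta}\right)^{-1/\alpha},
  \qquad \beta=\frac{\alpha}{1-\alpha}.
\end{equation}
Here $\rho=\omega_d|x|^d$ is the volume of the ball of radius $|x|$. They treated
$\alpha>1$ in \cite{CGV2}, and Chodron de Courcel and Elbar \cite{CE} have since
studied non-radial solutions on the torus.

\paragraph{Statement of the problem and outline of results.}
Integration of \eqref{eq:P} over balls leads, in any dimension, to the following
problem for the mass $m(t,\rho)=\int_0^\rho u(t,z)\,dz$:
\begin{equation}\tag{M}\label{eq:M}
  \begin{dcases}
    m_t+(m_\rho)_+^\alpha\,m=0 & t>0,\ \rho>0,\\
    m(0,\rho)=m_0(\rho) & \rho\ge0,\\
    m(t,0)=0 & t\ge0.
  \end{dcases}
\end{equation}
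The main result of \cite{CGV} is its well-posedness (Theorem 7.14 there; we use
the numbering of the arXiv versions). \emph{If $m_0$ is non-decreasing, bounded
and uniformly continuous, and $m_0(0)=0$, then \eqref{eq:M} has exactly one
bounded and uniformly continuous viscosity solution, and this solution is
Lipschitz whenever $m_0$ is.}

The proof in \cite{CGV} solves a viscous version of \eqref{eq:P} by a fixed point
argument, derives $L^p$ estimates, and passes to the limit in the mass variable.
A stability theorem and a second approximation then cover general data.
Uniqueness is obtained by doubling the variables. The same theory is used in
\cite{CGV2}, and we know of no other proof in the literature.

We show instead that the solution is
\begin{equation}\label{eq:intro}
  m(t,\rho)=\max_{0\le y\le\rho}
  \left(\frac1{m_0(y)^{\beta}}+\frac{(\alpha t)^{1+\beta}}{(\rho-y)^{\beta}}\right)^{-1/\beta}.
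\end{equation}
This formula can be read in two ways. It is a maximum of classical solutions that
start below $m_0$, so it lies below every supersolution. On the other hand, the
inequality $m(T,R)<c$ says that a certain classical solution, which ends at the
value $c$ at time $T$, starts above $m_0$. Hence $m$ also lies above every
subsolution. Two non-smooth functions are never compared directly, so there is no
doubling of variables. Since $m$ is explicit, we need no approximate problem, no
stability theorem and no Perron argument.

Section~\ref{sec:explicit} introduces the two families of classical solutions.
Section~\ref{sec:visc} proves comparison (Theorem~\ref{thm:comparison}) and
well-posedness (Theorem~\ref{thm:main}). Uniform continuity is not used for
uniqueness, so this also answers, for non-decreasing data, the fourth question in
\cite[Section 9]{CGV}. In Section~\ref{sec:asymp} we deduce the other principal
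results of \cite{CGV}, on convergence to $U_M$ (Theorems 4.6, 4.10 and 7.17
there), now with explicit error bounds. Section~\ref{sec:open} comments on the
scope of the method.

\paragraph{Earlier work behind the method.}
Formula \eqref{eq:intro} is the Hopf--Lax formula \cite{Hopf,Lax} for the unknown
$m^{-\beta}$. This change of unknown appears for $\alpha>1$ in
\cite[Section 3.5]{CGV2}. It is set aside there for $\alpha<1$, because the new
unknown is infinite where $m=0$; we avoid this by testing $m$ itself. Our
backward solutions are the sublinear analogue of the ansatz in
\cite[Section 3.4]{CGV2}. The check that the formula solves the equation follows
the classical pattern, see \cite{BE} and \cite[Sections 3.3 and 10.3]{Evans}.
Uniqueness of the Hopf--Lax solution of $w_t+H(Dw)=0$ is the subject of
\cite{Str}, and Hamiltonians that depend on the unknown are treated in
\cite{ABI}. Identifying a viscosity solution through explicit barriers is also a
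familiar idea, as in the comparison with cones of \cite{CEG}. No result from
these works, or from \cite{CGV}, is used in the proofs below.

\section{Explicit solutions}\label{sec:explicit}

Note that $1+\beta=\beta/\alpha=1/(1-\alpha)$. For $t,z>0$ let
\[
  L(t,z)=\frac{(\alpha t)^{1+\beta}}{z^{\beta}},\qquad\text{so that}\qquad
  L_t=\beta\Big(\frac{\alpha t}{z}\Big)^{\beta},\quad
  L_z=-\beta\Big(\frac{\alpha t}{z}\Big)^{1+\beta}.
\]
Suppose that $\theta>0$ satisfies $\theta_t=\beta s^\beta$ and
$\theta_\rho=-\beta s^{1+\beta}$ for some function $s>0$. Then
$\varphi=\theta^{-1/\beta}$ solves the mass equation, because
\begin{equation}\label{eq:classical}
  \varphi_\rho=(s\varphi)^{1+\beta},\qquad
  \varphi_t=-\varphi\,(s\varphi)^{\beta}=-\varphi\,\varphi_\rho^\alpha .
\end{equation}

\subsection{Forward solutions}

For $t>0$ and $a,z\ge0$ define
\[
  K(a,t,z)=\big(a^{-\beta}+L(t,z)\big)^{-1/\beta},
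\]
with $K=0$ if $az=0$. We have $0\le K\le\min\{a,(\alpha t)^{-1/\alpha}z\}$, so $K$
is continuous. By \eqref{eq:classical} with $s=\alpha t/z$, the function
$K(a,\cdot,\cdot)$ is a classical solution for $t,z>0$. It is non-increasing in
$t$, and for $a,z>0$
\begin{equation}\label{eq:K}
  K_a=\Big(\frac Ka\Big)^{1+\beta}\in[0,1],\qquad
  K_z=\Big(\frac{\alpha tK}{z}\Big)^{1+\beta}=U_a(t,z).
\end{equation}
Thus $K(a,\cdot,\cdot)$ is the mass function of the self-similar solution $U_a$.

\begin{lemma}\label{lem:K}
For $a,z\ge0$ and $t,h,\ell>0$,
\[
  K(a,t+h,z+\ell)\ge K\big(K(a,t,z),h,\ell\big),\qquad
  K(a,h,\ell)\ge a-\tfrac1\beta\,a^{1+\beta}L(h,\ell).
\]
\end{lemma}

\begin{proof}
The first inequality is trivial if $az=0$. Otherwise it is equivalent to
$L(t+h,z+\ell)\le L(t,z)+L(h,\ell)$, which holds because $L(t,z)=tL(1,z/t)$ and
$L(1,\cdot)$ is convex. The second is Bernoulli's inequality
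$(1+r)^{-1/\beta}\ge1-r/\beta$ with $r=a^\beta L(h,\ell)$.
\end{proof}

\subsection{Backward solutions}

Given $c,T,R>0$, define on $[0,T)\times[0,R)$
\begin{equation}\label{eq:B}
  B(t,\rho)=\big(c^{-\beta}-L(T-t,R-\rho)\big)_+^{-1/\beta},
\end{equation}
where $0^{-1/\beta}=+\infty$. This function is continuous with values in
$(0,+\infty]$. By \eqref{eq:classical} with $s=\alpha(T-t)/(R-\rho)$, it is a
classical solution wherever it is finite. For each $\rho<R$ we have
$B(t,\rho)\to c$ as $t\nearrow T$.

\section{Viscosity solutions of the mass equation}\label{sec:visc}

From now on $m_0:[0,+\infty)\to\mathbb R$ is continuous and non-decreasing, with
$m_0(0)=0$. The letter $m$ denotes the function \eqref{eq:intro}, that is,
\begin{equation}\label{eq:m}
  m(t,\rho)=\max_{0\le y\le\rho}K\big(m_0(y),t,\rho-y\big)\quad\text{for }t>0,
  \qquad m(0,\rho)=m_0(\rho).
\end{equation}

\subsection{The notion of solution}

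We write $p\in D^+w(X)$ if $w(Y)\le w(X)+p\cdot(Y-X)+o(|Y-X|)$ as $Y\to X$, and
$p\in D^-w(X)$ if the reverse inequality holds. The following is the
Crandall--Lions notion \cite{CL}, as used in \cite{CGV}.

\begin{definition}
A function $w\in C([0,+\infty)^2)$ is a \emph{subsolution} of \eqref{eq:M} if
$w(0,\cdot)\le m_0$, $w(\cdot,0)\le0$, and
\[
  p_1+(p_2)_+^\alpha\,w(t,\rho)\le0
  \qquad\text{for all }t,\rho>0\text{ and }(p_1,p_2)\in D^+w(t,\rho).
\]
It is a \emph{supersolution} if the three inequalities are reversed and $D^+$ is
replaced by $D^-$. It is a \emph{viscosity solution} if it is both.
\end{definition}

\subsection{Comparison principle}

Comparison with a classical solution follows directly from the definition.

\begin{lemma}\label{lem:classical}
Let $Q=[0,T)\times[y,R)$ with $T>0$ and $0\le y<R$, and let $\Gamma$ be the part
of $Q$ where $t=0$ or $\rho=y$. Let $\varphi:Q\to[0,+\infty]$ be continuous, and a
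$C^1$ solution of $\varphi_t+(\varphi_\rho)_+^\alpha\varphi=0$ in the open set
$\{\varphi<+\infty\}\setminus\Gamma$.
\begin{enumerate}
\item[(i)] If $w$ is a subsolution and $w\le\varphi$ on $\Gamma$, then
$w\le\varphi$ in $Q$.
\item[(ii)] If $w$ is a supersolution, $\varphi$ is bounded and $w\ge\varphi$ on
$\Gamma$, then $w\ge\varphi$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\ee/(T-t)+\ee/(R-\rho)$, so that $g,g_t,g_\rho>0$. If (i) fails, then
$w-\varphi-g$ is positive somewhere for small $\ee>0$. Since $w-\varphi$ is
bounded above and $g$ blows up on the two missing sides of $Q$, a positive maximum
is attained. It is not attained on $\Gamma$. At the maximum point
$0\le\varphi<w$ and $D(\varphi+g)\in D^+w$, which gives the contradiction
\[
  0\ge\varphi_t+g_t+(\varphi_\rho+g_\rho)_+^\alpha\,w
  >\varphi_t+(\varphi_\rho)_+^\alpha\,\varphi=0 .
\]
If (ii) fails, then in the same way $\varphi-w-g$ has a positive maximum off
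$\Gamma$. There $w<\varphi$ and $D(\varphi-g)\in D^-w$. As $\varphi\ge0$, we get
\[
  0\le\varphi_t-g_t+(\varphi_\rho-g_\rho)_+^\alpha\,w
  <\varphi_t+(\varphi_\rho)_+^\alpha\,\varphi=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:comparison}
Every subsolution $\underline m$ and every supersolution $\overline m$ of
\eqref{eq:M} satisfy $\underline m\le m\le\overline m$.
\end{theorem}

\begin{proof}
The claim holds by definition if $t=0$ or $\rho=0$.

\smallskip\noindent\textbf{Step 1. Supersolutions.}
We use Lemma~\ref{lem:classical}(ii) with $T$ and $R$ arbitrarily large. The
choice $y=0$, $\varphi=0$ gives $\overline m\ge0$. Now fix $y\ge0$ and $\delta>0$,
and take $\varphi(t,\rho)=K(m_0(y),t+\delta,\rho-y)$. It vanishes at $\rho=y$, and
$\varphi\le m_0(y)\le m_0(\rho)$. Hence $\varphi\le\overline m$ for $\rho\ge y$.
Letting $\delta\to0$ and maximising over $y$ gives $m\le\overline m$.

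\smallskip\noindent\textbf{Step 2. Subsolutions.}
Fix $T,R>0$ and $c>m(T,R)$, and let $B$ be given by \eqref{eq:B}. For $\rho<R$,
\eqref{eq:m} gives $K(m_0(\rho),T,R-\rho)<c$. This means that
\[
  m_0(\rho)=0\qquad\text{or}\qquad m_0(\rho)^{-\beta}>c^{-\beta}-L(T,R-\rho).
\]
In both cases $m_0(\rho)<B(0,\rho)$. Also $\underline m(t,0)\le0<B(t,0)$. By
Lemma~\ref{lem:classical}(i), $\underline m\le B$ in $[0,T)\times[0,R)$. Letting
$t\nearrow T$, then $\rho\nearrow R$, and finally $c\searrow m(T,R)$, we obtain
$\underline m(T,R)\le m(T,R)$.
\end{proof}

\subsection{Well-posedness}

We write $\BUC$ for the bounded and uniformly continuous functions.

\begin{theorem}\label{thm:main}
Let $m_0$ be continuous and non-decreasing, with $m_0(0)=0$. Then \eqref{eq:m} is
the unique viscosity solution of \eqref{eq:M}. The solutions for two such data
satisfy $\sup|m-\widetilde m|\le\sup|m_0-\widetilde m_0|$.

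If $m_0\in\BUC$ has supremum $M$ and modulus of continuity $\sigma$, then
$0\le m\le M$ and, for $t,\rho\ge0$ and $h>0$,
\begin{align}
  0\le m(t,\rho+h)-m(t,\rho)&\le\sigma(h),\label{eq:space}\\
  0\le m(t,\rho)-m(t+h,\rho)&\le\sigma(\alpha Mh)+(1-\alpha)Mh.\label{eq:time}
\end{align}
In particular $m\in\BUC([0,+\infty)^2)$, and $m$ is Lipschitz in $(t,\rho)$ if
$m_0$ is also Lipschitz.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:comparison}, and the dependence on the
data from $0\le K_a\le1$. From \eqref{eq:m} we see that $m(t,0)=0$, that
$0\le m\le m_0$, and that $m$ is non-increasing in $t$.

\smallskip\noindent\textbf{Step 1. An inequality along straight lines.}
For $t,\rho\ge0$ and $h,\ell>0$ we have
\[
  m(t+h,\rho+\ell)\ge K\big(m(t,\rho),h,\ell\big)
  \ge m(t,\rho)-\tfrac1\beta\,m(t,\rho)^{1+\beta}L(h,\ell).
\]
For $t=0$ the first inequality is the choice $y=\rho$ in \eqref{eq:m}. For $t>0$
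it is Lemma~\ref{lem:K}, applied at a maximiser $y$ for $m(t,\rho)$. The second
inequality is also Lemma~\ref{lem:K}. Given $a,q>0$, the choice
$\ell=\alpha aq^{\alpha-1}h$ gives $L(h,\ell)=\alpha a^{-\beta}q^\alpha h$. Hence
\begin{equation}\label{eq:key}
  m(t,\rho)\le m\big(t+h,\rho+\alpha aq^{\alpha-1}h\big)+(1-\alpha)aq^\alpha h
  \qquad\text{whenever }m(t,\rho)\le a.
\end{equation}

\smallskip\noindent\textbf{Step 2. Continuity.}
Let $m_0\in\BUC$; we may assume $M>0$. For $t>0$ we can write
\[
  m(t,\rho)=\max_{z\ge0}K\big(m_0((\rho-z)_+),t,z\big),
\]
so $0\le K_a\le1$ gives \eqref{eq:space}. Then \eqref{eq:key} with $a=M$ and $q=1$
gives \eqref{eq:time}. For general $m_0$, the values of $m$ for $\rho\le R$ do not
change if $m_0$ is replaced by $m_0(\min\{\cdot,R\})\in\BUC$. So $m$ is always
continuous on $[0,+\infty)^2$.

\smallskip\noindent\textbf{Step 3. $m$ is a subsolution.}
At each point with $t,\rho>0$, a classical solution $\varphi$ touches $m$ from
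below. If $m(t,\rho)=0$, take $\varphi=0$. Otherwise a maximiser $y$ in
\eqref{eq:m} satisfies $y<\rho$, and we take
$\varphi=K(m_0(y),\cdot\,,\cdot-y)$. Therefore
$D^+m(t,\rho)\subset D^+\varphi(t,\rho)=\{D\varphi(t,\rho)\}$, and the
subsolution condition holds with equality.

\smallskip\noindent\textbf{Step 4. $m$ is a supersolution.}
Let $t,\rho>0$ and $(p_1,p_2)\in D^-m(t,\rho)$. Take $a>m(t,\rho)$ and
$q>(p_2)_+$, and put $\lambda=\alpha aq^{\alpha-1}$. By continuity,
\eqref{eq:key} applies at $(t-h,\rho-\lambda h)$ for small $h>0$. Thus
\[
  -(p_1+\lambda p_2)h+o(h)\le m(t-h,\rho-\lambda h)-m(t,\rho)
  \le(1-\alpha)aq^\alpha h .
\]
Since $\lambda p_2\le\alpha aq^\alpha$, it follows that $p_1+aq^\alpha\ge0$. We
conclude by letting $a\searrow m(t,\rho)$ and $q\searrow(p_2)_+$.
\end{proof}

\section{Asymptotic behaviour}\label{sec:asymp}

In this section the initial density has compact support: there are $M,S>0$ such
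that $m_0=M$ on $[S,+\infty)$. For $t>0$ we have
$m(t,\rho)=\max_{y\ge0}K(m_0(y),t,(\rho-y)_+)$ and
$0\le K_z\le(\alpha t)^{-1/\alpha}$. So $m(t,\cdot)$ is Lipschitz, and it is the
mass of the density $u=m_\rho$, defined for a.e.\ $\rho$. Wherever $u$ is defined
and $m>0$, the touching function of Step 3 above and \eqref{eq:K} give
\begin{equation}\label{eq:u}
  u(t,\rho)=\left(\frac{\alpha t\,m(t,\rho)}{\rho-y}\right)^{1+\beta}
  =U_{m_0(y)}(t,\rho-y),
\end{equation}
where $y$ is any maximiser in \eqref{eq:m}.

\subsection{General radial data}

\begin{theorem}\label{thm:general}
For all $t>0$ and $\rho>S$,
\[
  1-\frac S\rho\le\frac{m(t,\rho)}{K(M,t,\rho)}\le1,
  \qquad
  1-\frac S\rho\le\left(\frac{u(t,\rho)}{U_M(t,\rho)}\right)^{1-\alpha}
  \le\Big(1-\frac S\rho\Big)^{-1},
\]
the second estimate holding wherever $u$ is defined.
\end{theorem}

\begin{proof}
The choice $y=S$ and the monotonicity of $K$ give
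$K(M,t,\rho-S)\le m(t,\rho)\le K(M,t,\rho)$. The function $K(M,t,\cdot)$ vanishes
at $0$ and is concave, since $U_M$ decreases in $\rho$. Hence
$K(M,t,\rho-S)\ge(1-S/\rho)K(M,t,\rho)$, which proves the first estimate.
Any maximiser satisfies $y\le S$, because $K(M,t,\rho-y)$ strictly decreases in
$y$. The second estimate now follows from \eqref{eq:u} and \eqref{eq:K}, which give
\[
  \left(\frac{u(t,\rho)}{U_M(t,\rho)}\right)^{1-\alpha}
  =\frac{m(t,\rho)}{K(M,t,\rho)}\cdot\frac{\rho}{\rho-y}.\qedhere
\]
\end{proof}

\begin{remark}
In particular $u/U_M\to1$ as $\rho\to+\infty$, uniformly in $t$. For fixed $t$ and
non-increasing densities this is \cite[Theorem 4.10]{CGV}. Also,
$G_M(\kappa)=K(M,t,t^{1/\alpha}\kappa)$ does not depend on $t$. As the first
estimate is trivially true for $0<\rho\le S$, we get
\[
  \sup_{\kappa\ge\kappa_0}
  \left|\frac{m(t,t^{1/\alpha}\kappa)}{G_M(\kappa)}-1\right|
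  \le\frac{S}{\kappa_0}\,t^{-1/\alpha}\qquad\text{for all }t,\kappa_0>0 .
\]
This is \cite[Theorem 7.17]{CGV}, with a rate. The value $\kappa_0=0$ is allowed
in the statement there, though not in its proof. It must be excluded, since $m$
vanishes wherever $m_0$ does.
\end{remark}

\subsection{Non-increasing data}

\begin{theorem}\label{thm:decreasing}
Assume in addition that $m_0(\rho)=\int_0^\rho u_0$, with $u_0$ bounded and
non-increasing. For all $t,\rho>0$ there is exactly one pair $y,\eta>0$ with
\begin{equation}\label{eq:char}
  \rho=y+\alpha\,m_0(y)\,\eta^{\alpha-1}t,\qquad u_0(y^+)\le\eta\le u_0(y^-),
\end{equation}
and $u=(\eta^{-\alpha}+\alpha t)^{-1/\alpha}$ wherever $u$ is defined. Use this
expression to define $u$ at all points, with $y=0$ and $\eta=u_0(0^+)$ at
$\rho=0$. Then, for all $t>0$,
\begin{equation}\label{eq:rate}
  \sup_{\rho\ge0}\left|\log\frac{u(t,\rho)}{U_M(t,\rho)}\right|
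  \le\frac{A}{\alpha^2(1-\alpha)\,t},
  \qquad\text{where }A=\frac{S\,\|u_0\|_\infty^{1-\alpha}}{M}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. Characteristics.}
Here $m_0$ is concave and positive on $(0,+\infty)$. The maximisers in
\eqref{eq:m} are the minimisers of $m_0(y)^{-\beta}+L(t,\rho-y)$ over
$y\in(0,\rho)$. This function is strictly convex and blows up at both ends. Its
one-sided derivatives are
\[
  \beta\,m_0(y)^{-1-\beta}\big(\eta-u_0(y^\pm)\big),
  \qquad\text{where }\eta=\Big(\frac{\alpha t\,m_0(y)}{\rho-y}\Big)^{1+\beta}.
\]
So the minimiser is unique and is characterised by \eqref{eq:char}. By
\eqref{eq:u} and \eqref{eq:U}, $u^{-\alpha}=\alpha t+\eta^{-\alpha}$.

\smallskip\noindent\textbf{Step 2. The relative error.}
Put $\xi=\eta^{\alpha-1}$, $\zeta=\rho/(\alpha Mt)$ and $\mu=m_0(y)/M\in[0,1]$.
Then
\[
  u^{-\alpha}=\alpha t+\xi^\beta,\qquad
  U_M^{-\alpha}=\alpha t+\zeta^\beta,\qquad
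  \zeta=\mu\xi+\frac{y}{\alpha Mt}.
\]
Since $\eta>0$ we have $y\le S$, and since $\eta\le\|u_0\|_\infty$ we have
$1\le\|u_0\|_\infty^{1-\alpha}\xi$. Hence $\zeta\le(1+A/(\alpha t))\,\xi$, and
\[
  U_M^{-\alpha}\le\Big(1+\frac{A}{\alpha t}\Big)^{\beta}u^{-\alpha}.
\]
In the other direction, $u_0\le\eta$ on $(y,S)$, so $1-\mu\le S\eta/M$. Using
$\zeta\ge\mu\xi$ and $1-\mu^\beta\le1-\mu^{1+\beta}\le(1+\beta)(1-\mu)$, we find
$\xi^\beta-\zeta^\beta\le(1-\mu^\beta)\eta^{-\alpha}\le(1+\beta)A$. Hence
\[
  u^{-\alpha}\le\Big(1+\frac{(1+\beta)A}{\alpha t}\Big)U_M^{-\alpha}.
\]
Taking logarithms in the last two displays gives \eqref{eq:rate}.
\end{proof}

\begin{remark}
Condition \eqref{eq:char} is how the rarefaction fan solution is defined in
\cite[Section 4.2.3]{CGV}. So \eqref{eq:rate} contains the uniform convergence in
relative error of \cite[Theorem 4.6]{CGV}. The order $1/t$ is optimal for every
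such datum, because $u/U_M=(1+u_0(0^+)^{-\alpha}/(\alpha t))^{-1/\alpha}$ at
$\rho=0$.
\end{remark}

\section{Comments and open problems}\label{sec:open}

\begin{enumerate}
\item Our comparison theorem uses that $m_0$ is non-decreasing. This is the
condition $u_0\ge0$, and it is a hypothesis of the well-posedness theorem of
\cite{CGV}, although their doubling argument does not need it. Without it
\eqref{eq:m} is not the solution, since it tends to the running maximum of $m_0$
as $t\to0$.
\item The paper \cite{CGV} also studies the vanishing viscosity limit and a
finite-difference scheme. Our proof needs neither, and we do not reprove those
results.
\item The method relies on radial symmetry. It would be interesting to know
whether an estimate like Theorem~\ref{thm:general} holds for non-radial solutions
of \eqref{eq:P}.
\end{enumerate}

\end{document}
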